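\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Mgo}{\mathcal{M}_g^{o}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_g}
\newcommand{\Sbar}{\overline{\mathfrak{M}}_g}

\title[Holomorphic forms on the moduli space of curves]
{A short proof that the moduli space of curves has no holomorphic $1$-forms}
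\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favale, Pirola and Torelli proved that for $g\geq 5$ every holomorphic $1$-form on
the smooth locus of $\cM_g$ is zero. We give a short proof, valid for all $g\geq 3$.
A Taylor expansion along a line shows that such a form is rational, and a degree
count on curves in the boundary shows that it has no poles on the Deligne--Mumford
compactification. The method also shows that holomorphic $p$-forms are closed for
$p\leq 3g-5$ and vanish for $1\leq p\leq (2g-2)/3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety and let $U$ be an open subset of its smooth
locus. A holomorphic form on $U$ can fail to extend to $X$ in two ways: it may not be
rational, or it may have poles. Both can be excluded by looking at compact curves,
lying in $U$ in the first case and in the polar divisor in the second. We make this
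precise in two short lemmas in Section \ref{sec:extension}.

We apply them to the coarse moduli space $\cM_g$ of smooth projective curves of genus
$g$ and to its smooth locus $\Mgo$. The vanishing of closed holomorphic $1$-forms on
$\Mgo$ goes back to Mumford \cite{Mum}. The question for arbitrary holomorphic
$1$-forms was raised by Biswas, in connection with families of projective structures
\cite{BCFP}. Favale, Pirola and Torelli settled it for $g\geq 5$, and they also treated
neighborhoods of \emph{$H$-curves}, the curves cut out by linear spaces on the Satake
compactification \cite[Theorems C and D]{FPT}. It is noted in \cite{FNPT} that their
argument for $\Mgo$ covers $g=4$ as well. We prove the following (see Theorem
\ref{thm:main}).

\begin{thmA}
Let $g\geq 3$. Every holomorphic $1$-form on $\Mgo$ is zero. The same is true on any
connected open subset of $\Mgo$, for the classical topology, which contains an
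$H$-curve.
\end{thmA}

The proof in \cite{FPT}, like its variant in \cite{FNPT}, restricts the form to a
complete intersection surface. It rests on a lifting criterion deduced from the theorem
on formal functions. Verifying the criterion and concluding requires a study of the
singular locus of $\Mbar$, the formula for its canonical class, the Hodge index theorem,
and Kawamata--Viehweg vanishing on a resolution. None of these steps occurs in our proof.
We show instead that the form extends to the whole stack of stable curves, where it is
zero for classical reasons. One degree computation handles all the boundary divisors,
apart from a borderline case which is excluded by the involution of an elliptic tail.

Several ideas are borrowed. The use of $H$-curves and of Mumford's theorem comes from
\cite{FPT}, and Lemma \ref{lem:poles} is a local version of the conormal sequence and
residue argument of \cite[\S 3.3]{FPT} and \cite[Lemma 1.1]{FNPT}. Lemma
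\ref{lem:rational} is an easy case of known algebraization theorems
\cite{HiMa,Fal,BDN}, and we prove it by the standard device of a linear projection.
Cl\'ery, Faber and van der Geer \cite[Appendix]{CFG} used curves in the boundary, on
which the normal bundle is negative, to extend sections of the bundles associated with
the Hodge bundle. We apply that idea to the cotangent bundle.

The result on marked curves \cite[Theorem E]{FPT} follows by squaring an abelian
differential (see Theorem \ref{thm:marked} and the convention stated before it).

\begin{thmB}
For $g\geq 3$ and $n\geq 0$, every holomorphic $1$-form on the $n$-th fibre power of
the universal curve of genus $g$ is zero.
\end{thmB}

Forms of higher degree are left as an open problem in \cite{FPT}, and their closedness
and vanishing in large genus are conjectured in \cite{FNPT}. In the last section, which
is not needed for Theorems A and B, we combine our method with Deligne's theorem on
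logarithmic forms and with the stable cohomology of $\cM_g$ to prove the following (see
Theorem \ref{thm:higher}). We know of no earlier proof.

\begin{thmC}
Let $g\geq 3$ and $1\leq p\leq 3g-5$. Every holomorphic $p$-form on $\Mgo$ is closed,
and it is zero if $3p\leq 2g-2$.
\end{thmC}

\section{Extension of forms}\label{sec:extension}

We work over $\bC$. Open sets refer to the classical topology unless we say otherwise,
and holomorphic forms are not assumed to be algebraic.

\begin{lemma}\label{lem:rational}
Let $X$ be an irreducible projective variety of dimension $n\geq 2$ and let
$\varphi:X\to\PP^r$ be a morphism with $n$-dimensional image. Let $L\subset\PP^r$ be a
linear subspace of codimension $n-1$ such that $Z=\varphi^{-1}(L)$ has dimension one.
If $U$ is a connected open subset of the smooth locus of $X$ containing $Z$, then every
holomorphic $p$-form $\omega$ on $U$ is the restriction of a rational form on $X$.
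\end{lemma}

\begin{proof}
Let $y=(y_2,\dots,y_n)$ be equations of $L$, and let $x=(x_0,x_1)$ be linear forms with
no common zero on $\varphi(Z)$. The projection $[x:y]$ is defined on all of
$\varphi(X)$, hence finite there. It therefore gives a surjective morphism
$\pi:X\to\PP^n$ with $Z=\pi^{-1}(\ell)$, where $\ell$ is the line $y=0$. As $\pi$ is
proper, $U\supset\pi^{-1}(W)$ for some connected neighborhood $W$ of $\ell$.

A holomorphic section $h$ of $\cO_{\PP^n}(m)$ on $W$ is a polynomial. Indeed, in its
Taylor expansion $h=\sum_I h_I(x)y^I$ along $\ell$, the coefficient $h_I$ is a global
section of $\cO_\ell(m-|I|)$. So $h_I$ is a polynomial, and it is zero for $|I|>m$.

Put $\cG=\pi_*(\Omega^p_X/\text{torsion})$. Proper direct images commute with
analytification \cite[XII, 4.2]{SGA}, so $\omega$ is a holomorphic section of $\cG$ on
$W$. Being coherent and torsion free, $\cG$ has a map to some $\cO(m)^{\oplus e}$ which
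is an isomorphism on a dense Zariski open set. The image of $\omega$ is an $e$-tuple of
polynomials, and this defines a rational section of $\cG$, that is, a rational form on
$X$. It agrees with $\omega$ on a nonempty open set, hence on $U$.
\end{proof}

The second lemma will be applied to a smooth Deligne--Mumford stack. There forms,
sections and connections are compatible collections of such objects on \'etale charts.

\begin{lemma}\label{lem:poles}
Let $X$ be a smooth variety or Deligne--Mumford stack, and let $D\subset X$ be a smooth
irreducible divisor with normal bundle $N$. Assume that
\begin{itemize}
\item[(a)] a dense subset of $D$ is covered by the images of maps $B\to D$, where $B$
is a smooth connected projective curve and $\deg N|_B<0$;
\item[(b)] $H^0(D,\Omega^1_D\otimes N^k)=0$ for all $k\geq 1$.
\end{itemize}
Then a rational $1$-form $\omega$ which is regular on $X\setminus D$ is regular on $X$.
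\end{lemma}

\begin{proof}
Suppose that $\omega$ has a pole of order $k\geq 1$. Its leading term is a nonzero
section of the middle bundle in the twisted conormal sequence
$$0\to N^{k-1}\to\Omega^1_X|_D\otimes N^k\to\Omega^1_D\otimes N^k\to 0.$$
By (b) it is a section $\rho$ of $N^{k-1}$. Choose $B$ as in (a) with $\rho|_B\neq 0$.
Then $k=1$, and $\rho|_B$ is a nonzero constant.

Thus, for a local equation $t$ of $D$, we can write $\omega=h\,dt/t+\beta$ with $h$ and
$\beta$ regular and $h|_D=\rho$. The pullback $\beta_t$ of $\beta$ to $D$ depends only
on $t$, and $\beta_{ut}=\beta_t-\rho\,du/u$ for a unit $u$. Regarding $t$ as a frame of
$N^{-1}$, we see that $\nabla t=-(\beta_t/\rho)\otimes t$ defines a holomorphic
connection on $N^{-1}$ where $\rho\neq 0$, and so on $N^{-1}|_B$. For a nonzero
rational section $s$ of $N^{-1}|_B$, the residue theorem applied to $\nabla s/s$ gives
$\deg N|_B=0$, a contradiction.
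\end{proof}

\section{Holomorphic one-forms on \texorpdfstring{$\Mgo$}{Mg}}\label{sec:main}

From now on $g\geq 3$. This section proves the following theorem, in which $H$-curves
are as defined below.

\begin{theorem}\label{thm:main}
If $U\subset\Mgo$ is a connected open set containing an $H$-curve, then
$H^0(\Omega^1_U)=0$. In particular $H^0(\Omega^1_{\Mgo})=0$.
\end{theorem}

We write $\fM_g\subset\Sbar$ for the stacks of smooth and of stable curves, and
$\cM_g\subset\Mbar$ for their coarse spaces. We use three classical facts.

\smallskip
\noindent\textbf{(F1)} (See \cite[Chapters XI--XIV]{ACG}.) The stack $\Sbar$ is smooth,
proper and connected of dimension $3g-3$, its boundary $\Delta$ is a normal crossing
divisor, and $\Mbar$ is a normal projective variety. Curves with two or more nodes lie
in codimension two. Curves with exactly one node form disjoint, smooth, irreducible,
locally closed divisors $D_0,\dots,D_{[g/2]}$. The maps
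$$\fM_{g-1,2}\to D_0,\qquad \fM_{g-i,1}\times\fM_{i,1}\to D_i\quad(i\geq 1),$$
which glue the two marked points, are \'etale and surjective. The normal bundle $N$ of
$D_i$ pulls back to the tensor product of the tangent lines at the two marked points.

\smallskip
\noindent\textbf{(F2)} (See \cite{BB,Nam} and \cite[Chapter 2]{HM}.) The Torelli map
extends to a morphism from $\Mbar$ to the Satake compactification of $\mathcal A_g$,
which records only the Jacobian of the normalization. Its composition
$\varphi:\Mbar\to\PP^r$ with any projective embedding is injective on $\cM_g$ and maps
the boundary to a set of dimension at most $3g-5$.

\smallskip
\noindent\textbf{(F3)} (See \cite{Mum}.) The mapping class group has finite
abelianization, so $H^1(\fM_g,\bC)=0$.

\smallskip
Following \cite{FPT}, an \emph{$H$-curve} is a one-dimensional set of the form
$\varphi^{-1}(L)$, with $L$ linear of codimension $3g-4$. By (F2) and normality,
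$\varphi(\Mbar\setminus\Mgo)$ has dimension at most $3g-5$. So a general $L$ gives an
$H$-curve in $\Mgo$, and the first assertion of Theorem \ref{thm:main} implies the
second.

\subsection{Forms on the compactification}

The next lemma is well known. We include its proof.

\begin{lemma}\label{lem:compact}
Every holomorphic $1$-form $\omega$ on $\Sbar$ is zero.
\end{lemma}

\begin{proof}
Let $\theta$ be the pullback to $\Sbar$ of the Fubini--Study form of $\PP^r$. It is
closed, and positive on a dense open set. On that set the form
$$d\omega\wedge d\overline\omega\wedge\theta^{3g-5}
=d\bigl(\omega\wedge d\overline\omega\wedge\theta^{3g-5}\bigr)$$
is a positive multiple of $|d\omega|^2\theta^{3g-3}$. Its integral over the compact
orbifold $\Sbar$ is zero by Stokes' theorem, so $d\omega=0$. By (F3), $\omega=dh$ on
$\fM_g$ for a holomorphic function $h$. On a ball in a chart of $\Sbar$ the complement
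of $\Delta$ is connected, so $h$ differs there by a constant from a local primitive of
$\omega$. Hence $h$ extends to $\Sbar$ and is constant.
\end{proof}

\subsection{Test curves in the boundary}\label{sub:test}

Fix $i$. For $i\geq 1$ let $C_1$ and $C_2$ be smooth curves of genera $g-i$ and $i$. For
$i=0$ let $C_1=C_2$ be a smooth curve of genus $g-1$. Put $S=C_1\times C_2$, and let
$K_j$ be the pullback to $S$ of the canonical bundle of $C_j$. Let $S^o$ be $S$ if
$i\geq 1$, and the complement of the diagonal if $i=0$. Gluing $x\in C_1$ to
$y\in C_2$ defines a map $\gamma:S^o\to D_i$, and the images of these maps cover $D_i$.
By (F1),
\begin{equation}\label{eq:normal}
\gamma^*N=(K_1\otimes K_2)^{-1}.
\end{equation}
Forgetting $x$ and $y$, or only $x$ if $i=1$, is a smooth map from the \'etale cover of
$D_i$ in (F1) to
$$\fY_0=\fM_{g-1},\qquad \fY_1=\fM_{g-1}\times\fM_{1,1},\qquad
\fY_i=\fM_{g-i}\times\fM_i\quad(i\geq 2).$$
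It is constant on $S^o$ (for $i=1$, use the translations of $C_2$). If $V$ is the tangent
space of $\fY_i$ at the image point, the relative cotangent sequence becomes
\begin{equation}\label{eq:cotangent}
0\to V^*\otimes\cO_{S^o}\to\gamma^*\Omega^1_{D_i}\to K_1\oplus K_2\to 0,
\end{equation}
where the summand $K_2$ is omitted if $i=1$.

\begin{lemma}\label{lem:boundary}
Each $D_i$ satisfies conditions {\rm (a)} and {\rm (b)} of Lemma \ref{lem:poles}.
\end{lemma}

\begin{proof}
A dense subset of $S^o$ is covered by smooth connected projective curves $B\subset S^o$
dominating both factors. For $i\geq 1$, take general hyperplane sections of $S$. For
$i=0$, take preimages of general hyperplane sections of the Jacobian of $C_1$ under
$(x,y)\mapsto x-y$. This map has two-dimensional image since $g-1\geq 2$, so $B$ is
smooth and connected by Bertini's theorem. It contracts the diagonal, so $B$ misses the
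diagonal, and therefore is not a fibre of either projection.

Put $a_j=\deg K_j|_B$. Then $a_1>0$ and $a_2\geq 0$, with $a_2=0$ only if $i=1$. So (a)
follows from \eqref{eq:normal}. By \eqref{eq:cotangent}, the bundle
$(\Omega^1_{D_i}\otimes N^k)|_B$ is filtered by line bundles whose degrees are among
$$-k(a_1+a_2),\qquad a_1-k(a_1+a_2),\qquad a_2-k(a_1+a_2).$$
Unless $i=k=1$ these are all negative. A section then vanishes on every $B$, and so it
is zero.

Let $i=k=1$. Each curve $C_1\cup C_2$ of $D_1$ has an automorphism which is the identity
on $C_1$ and $-1$ on the elliptic curve $(C_2,y)$. It acts trivially on the tangent space
of $D_1$, because it persists under all deformations within $D_1$. It acts as $-1$ on
$N=T_xC_1\otimes T_yC_2$, hence as $-1$ on the fibre of $\Omega^1_{D_1}\otimes N$. The
value of a section on the stack is invariant under automorphisms, so it is zero.
\end{proof}

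\subsection{End of the proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:algebraic}
Let $U$ be as in Theorem \ref{thm:main}. A holomorphic $p$-form on $U$ extends to a
rational form on $\Mbar$, whose pullback to $\Sbar$ is regular on $\fM_g$.
\end{lemma}

\begin{proof}
Let $\varphi^{-1}(L)\subset U$ be an $H$-curve. The form is rational by Lemma
\ref{lem:rational}. If $P\subset\Mbar$ is a prime divisor meeting $\cM_g$, then
$\varphi(P)$ has dimension $3g-4$ by (F2), so it meets $L$. Thus $P$ meets $U$ and is not
a pole. The form is therefore regular on $\Mgo$. Its pullback to $\fM_g$ is regular
outside a subset of codimension at least two, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:algebraic}, a holomorphic $1$-form on $U$ gives a rational form on
$\Sbar$ which is regular on $\fM_g$. By Lemma \ref{lem:boundary} we can apply Lemma
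\ref{lem:poles} to each open substack $\fM_g\cup D_i$, so the form has no pole along any
$D_i$. It is then regular on $\Sbar$, and it is zero by Lemma \ref{lem:compact}.
\end{proof}

\begin{remark}\label{rem:stack}
Holomorphic forms on $\fM_g$ and on $\Mgo$ are the same. Indeed, outside codimension two
the map $\fM_g\to\cM_g$ is locally a cyclic quotient $(t,z)\mapsto(t^e,z)$, whose
invariant holomorphic forms are exactly the pullbacks, and Hartogs' theorem applies on
both sides. So $\fM_g$ has no nonzero holomorphic $1$-forms either. For $g=3$, note that
the smooth locus $\cM_3^o$ contains the general hyperelliptic curve. The bound $g\geq 3$
is sharp, since $\cM_2$ is affine.
\end{remark}

\subsection{Curves with marked points}

Let $f:\fC_g^n\to\fM_g$ be the $n$-th fibre power of the universal curve, so that
$\fC_g^1=\fM_{g,1}$. For $n\geq 2$ the marked points may coincide. This is also the
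setting of the proof of \cite[Theorem E]{FPT}, in which the forgetful maps have compact
fibres. We make no claim about the complement of the diagonals.

\begin{theorem}\label{thm:marked}
Every holomorphic $1$-form on $\fC_g^n$, or on the smooth locus of its coarse space, is
zero.
\end{theorem}

\begin{proof}
By pullback and Hartogs' theorem it is enough to consider a form $\omega$ on $\fC_g^n$.
Its restriction to the fibres $C^n$ is $\sum_j\mathrm{pr}_j^*\alpha_j$, where the
$\alpha_j$ are holomorphic sections of the Hodge bundle on $\fM_g$. The cotangent space
of $\fM_g$ at $C$ is the space of quadratic differentials on $C$, so $\alpha_j^2$ is a
holomorphic $1$-form on $\fM_g$. By Remark \ref{rem:stack}, $\alpha_j=0$. Hence $\omega$
is a section of $f^*\Omega^1_{\fM_g}$. The fibres of $f$ are compact and connected, so
$\omega$ comes from $\fM_g$ and is zero.
\end{proof}

\section{Forms of higher degree}

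\begin{theorem}\label{thm:higher}
Let $1\leq p\leq 3g-5$. A holomorphic $p$-form $\omega$ on $\Mgo$ extends to a section of
$\Omega^p_{\Sbar}(\log\Delta)$ and is closed. If $3p\leq 2g-2$, then $\omega=0$.
\end{theorem}

We keep the notation of Subsection \ref{sub:test} and first extend Lemma
\ref{lem:boundary}.

\begin{lemma}\label{lem:higher}
For $k\geq 1$ and $0\leq j\leq 3g-5$, the bundle $\Omega^j_{D_i}\otimes N^k$ has no
nonzero algebraic sections.
\end{lemma}

\begin{proof}
By \eqref{eq:cotangent}, $\gamma^*\Omega^j_{D_i}$ is filtered by copies of $\cO$, $K_1$,
$K_2$ and $K_1\otimes K_2$. So the degree count of Lemma \ref{lem:boundary} applies if
$k\geq 2$, and the involution argument applies if $i=k=1$.

Let $k=1$ and $i\neq 1$. The dual of \eqref{eq:cotangent} is the restriction to $S^o$ of
the normal bundle sequence
$$0\to T_S\to\cT\to V\otimes\cO_S\to 0$$
of $S$ in the family of surfaces $C_1\times C_2$ over $\fY_i$. The connecting map
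$V\to H^1(T_S)$ is the Kodaira--Spencer map, and it is injective by the K\"unneth
formula. Since $\cT$ has rank $3g-4$ and determinant $(K_1\otimes K_2)^{-1}$, a section of
$\Omega^j_{D_i}\otimes N$ pulls back to a section $\sigma$ of $\bigwedge^e\cT$ on $S^o$,
where $e=3g-4-j\geq 1$. We must show that $\sigma=0$.

If $i=0$, then $\sigma$ has no pole along the diagonal. Indeed, the normal bundle of the
diagonal has negative degree, while the restriction of $\bigwedge^e\cT$ to it is filtered
by line bundles of degree at most zero. So in every case $\sigma$ is regular on $S$, and
its image in $\bigwedge^eV\otimes\cO_S$ is constant. If this image were nonzero,
contracting $\sigma$ with $e-1$ suitable elements of $V^*$ would give a section of $\cT$
with nonzero image in $V$. This contradicts the injectivity of the connecting map. Hence
$\sigma$ lies in the kernel of $\bigwedge^e\cT\to\bigwedge^eV\otimes\cO_S$. That kernel is
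filtered by copies of $K_1^{-1}$, $K_2^{-1}$ and $(K_1\otimes K_2)^{-1}$, so $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemma \ref{lem:algebraic}, $\omega$ is rational on $\Sbar$ and regular on $\fM_g$. If
it were not logarithmic along $D_i$, its leading term would be a nonzero algebraic
section of $\Omega^p(\log D_i)|_{D_i}\otimes N^k$ for some $k\geq 1$. This is excluded by
Lemma \ref{lem:higher} and the residue sequence
$$0\to\Omega^p_{D_i}\to\Omega^p(\log D_i)|_{D_i}\to\Omega^{p-1}_{D_i}\to 0.$$
As $\Omega^p_{\Sbar}(\log\Delta)$ is locally free, $\omega$ is a global section of it.

Resolving a finite cover of $\Sbar$ by a projective variety \cite{Loo}, we get a
generically finite surjection $X\to\Sbar$, with $X$ smooth and projective, such that the
reduced preimage $E$ of $\Delta$ has simple normal crossings. The pullback $\omega'$ of
$\omega$ lies in $H^0(\Omega^p_X(\log E))$. By Deligne \cite[3.2.13, 3.2.14]{Del}, the
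forms in this space are closed, and taking classes identifies the space with
$F^pH^p(X\setminus E,\bC)$. In particular $\omega$ is closed.

If $3p\leq 2g-2$, then $H^p(\fM_g,\bC)$ is spanned by monomials in the $\kappa$ classes,
by the Madsen--Weiss theorem \cite{MW} and Harer stability in the range given in
\cite{Wah}. These classes are algebraic. So the image of $H^p(\fM_g,\bC)$ in
$H^p(X\setminus E,\bC)$ is zero for odd $p$, and is a Hodge substructure of type
$(p/2,p/2)$ for even $p$. In both cases it meets $F^p$ only in $0$. Hence $[\omega']=0$,
which gives $\omega'=0$ and $\omega=0$.
\end{proof}

\end{document}
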